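\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hypertexnames=false]{hyperref}

\title{Optimal rates in reduced order modeling of elliptic problems with high contrast diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\eps{\varepsilon}
\newcommand\<{\langle}
\renewcommand\>{\rangle}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cN}{{\cal N}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cC}{{\cal C}}
\newcommand{\sA}{{\sf A}}
\newcommand{\sB}{{\sf B}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

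\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
We study linear reduced models for the diffusion equation in a domain of $\R^m$, when the coefficient takes arbitrary positive values on $d$ fixed subdomains. For Lipschitz partitions, Cohen, Dahmen, Dolbeault and Somacal obtained relative errors of order $\exp(-cn^{1/(2d-2)})$ with spaces of dimension $n$, uniformly in the contrast. We prove the rate
\[
\exp(-cn^{1/p}),\qquad p=\min\Big\{d-1,\;2m-2+\frac1m\Big\},
\]
for the best approximation and for the Galerkin projection. We also prove that the exponent $1/p$ is optimal for all $m,d\geq2$, even at bounded contrast. In particular, the exponent no longer deteriorates when the number of subdomains grows. For arbitrary partitions we establish a dichotomy: either a stability inequality holds and the rate is at least $\exp(-cn^{1/(d-1)})$, or it fails, as for checkerboards, and for some source terms the rate is at best algebraic.
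\end{abstract}

\section{Introduction}

\subsection{Reduced models for parametrized elliptic PDEs}

Let $\Omega\subset\R^m$ be a bounded open set, partitioned up to a null set into non-empty disjoint open sets $\Omega_1,\dots,\Omega_d$ with indicator functions $\chi_j$. We assume $m,d\geq2$. Let $V:=H^1_0(\Omega)$, with norm $\|v\|_{H^1_0}=\|\nabla v\|_{L^2}$. Given $f\in H^{-1}(\Omega)$, we denote by $u(y)\in V$ the solution to
\be
-\divergence(a(y)\nabla u(y))=f,\qquad a(y)=\sum_{j=1}^dy_j\chi_j,\qquad y\in Y:=\,]0,\infty[^d.
\label{ellip}
\ee
Reduced order modeling replaces $V$ by a space $V_n$ of small dimension $n$, the same for all $y$. For a set $\cK$ of solutions, the best accuracy that can be reached in this way is the {\it Kolmogorov $n$-width}
\[
d_n(\cK):=\inf_{\dim V_n\leq n}\;\sup_{u\in\cK}\|u-P_{V_n}u\|_{H^1_0},
\]
where $P_{V_n}$ is the orthogonal projector. In practice one computes the Galerkin projection $P^y_{V_n}u(y)$, which is orthogonal for the energy inner product $\<v,w\>_y:=\int_\Omega a(y)\nabla v\cdot\nabla w$, with norm $\|\cdot\|_y$.

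When $y$ stays in a compact subset of $Y$, polynomial expansions in $y$ show that the widths decay like $\exp(-cn^{1/d})$, see \cite{CD,TWZ}. Bachmayr and Cohen \cite{BC} improved this to $\exp(-cn^{1/(d-1)})$, and further for some symmetric partitions. The constants in these estimates degenerate as the contrast $\max y_j/\min y_j$ grows.

\subsection{High contrast problems}

Since $u(ty)=t^{-1}u(y)$, estimates over all of $Y$ must be in relative error:
\be
\|u(y)-P_{V_n}u(y)\|_{H^1_0}\leq\eps_n\|u(y)\|_{H^1_0},\qquad y\in Y.
\label{rel}
\ee
Following Cohen, Dahmen, Dolbeault and Somacal \cite{CDDS}, we set
\[
Y':=[1,\infty[^d,\qquad \cN:=\{u(y)\,:\,\min_j y_j=1\},
\]
as well as $C_f:=\|f\|_{H^{-1}}$ and $c_f:=\min_j\|f\|_{H^{-1}(\Omega_j)}$. Testing \eqref{ellip} with $u(y)$, and with $H^1_0(\Omega_j)$ for an index $j$ such that $y_j=1$, gives
\be
c_f\leq\|u(y)\|_{H^1_0}\leq\|u(y)\|_y\leq C_f\qquad\text{if }\min_j y_j=1.
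\label{frame}
\ee
When $c_f>0$, the best $\eps_n$ in \eqref{rel} is therefore comparable to $d_n(\cN)$. In \cite{CDDS}, $\cN$ also contains the limits obtained as some $y_j\to\infty$, which does not affect the widths.

The main results of \cite{CDDS} concern {\it Lipschitz partitions}, those for which every union of subdomains is Lipschitz. They state that \eqref{rel} holds with
\be
\eps_n=C\exp\big(-cn^{\frac1{2d-2}}\big),
\label{old}
\ee
and that the same is true for the Galerkin projection. To our knowledge, this is the best bound available. It raises three questions. Is the loss of a factor $2$ in the exponent, compared with \cite{BC}, a real effect of high contrast? Must the exponent tend to zero as $d$ grows? Can the geometric assumption be dropped? The last question is stated as an open problem in \cite{CDDS}.

\subsection{Optimal rates}

Throughout the paper, we set
\be
p:=\min\Big\{d-1,\;2m-2+\frac1m\Big\}=
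\begin{cases}
d-1&\text{if }d<2m,\\
2m-2+\frac1m&\text{if }d\geq2m.
\end{cases}
\label{defp}
\ee

{\it Our main contribution is to show that $1/p$ is the optimal exponent for Lipschitz partitions, and to characterize the partitions on which a sub-exponential rate holds for all source terms.}

\medskip
The three questions all have a negative answer.
\begin{enumerate}
\item For every Lipschitz partition, \eqref{rel} and its Galerkin version hold with $\eps_n=C\exp(-cn^{1/p})$ (Theorem \ref{upper}). For two subdomains, the convergence is thus exponential. For any number of subdomains, the exponent is at least $2/5$ in the plane and at least $3/13$ in space. When $d\geq2m$, this also improves the general bound of \cite{BC} at bounded contrast.
\item For all $m,d\geq2$, there exist a Lipschitz partition and a source term such that $d_n(\cN)\geq\exp(-Cn^{1/p}\ln^2n)$ for infinitely many $n$ (Theorem \ref{lower}). Parameters of contrast at most $3$ suffice for this.
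\item An arbitrary partition either is {\it stable} in the sense of Definition \ref{defstable}, and has the rate $\exp(-cn^{1/(d-1)})$, or satisfies $d_n(\cN)\geq c/n$ for some $f$ (Theorem \ref{dichotomy}). Checkerboards are of the second kind.
\end{enumerate}

Let us explain the value of $p$. For an accuracy $e^{-k}$, each ratio $y_i/y_j$ multiplies the required dimension by $k$, which gives $k^{d-1}$. However, a ball that meets $r$ subdomains sees only $r-1$ ratios directly. The other parameters act through a solution of the homogeneous equation, and such solutions can be approximated in dimension $k^{m-1}$. In a Lipschitz partition, small balls have $r\leq m$, except around finitely many vertices where $r=m+1$. Near a vertex, $J$ dyadic annuli cost $Jk^{2m-2}$ and the remaining core costs $k^m(k/J)^{m-1}$. The two costs balance for $J=k^{1/m}$.

\begin{remark}
The local approximation of solutions to the homogeneous equation was studied by Babu\v ska and Lipton \cite{BL} and Ma \cite{Ma}, and by Bebendorf \cite{Be} at high contrast. For a fixed uniformly elliptic coefficient, the dimension $k^{m-1}$ was recently obtained by Hauck, Ma and Peterseim \cite{HMP}, who credit a first proof to Jin and the underlying determinant argument to Li and Wang \cite{LW}. Our Lemma \ref{harmonic} is a contrast-independent version of that argument. Convergent expansions at infinite contrast are derived in \cite{CEG} for separated inclusions, and the analytic dependence of local spaces on parameters is studied in \cite{ABSY}. The use of extension operators and of the spaces $V_S$ below comes from \cite{CDDS}.
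\end{remark}

\subsection{Outline}

In \S2, we show that for stable partitions the field $\sqrt{a(y)}\nabla u(y)$ is analytic in suitable ratios of the parameters, up to infinite contrast, and we prove the dichotomy. In \S3, we localize this argument and obtain the exponent $1/p$. The lower bound is proved in \S4, which is independent of the two previous sections. In \S5, we draw consequences for reduced bases and state estimation, and list what remains open.

The letters $c,C$ denote positive constants that may change from line to line. In upper bounds they depend only on the partition. Functions in $V$ are extended by zero outside $\Omega$.

\section{Uniform approximation on stable partitions}

\subsection{Stable partitions and Lipschitz partitions}

For $S\subset\{1,\dots,d\}$, let $\chi_S:=\sum_{j\in S}\chi_j$ and $V_S:=\{v\in V:\chi_S\nabla v=0\}$.

\begin{definition}
\label{defstable}
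The partition is {\em stable} if there exists $C_0$ such that
\be
\dist(v,V_S)_{H^1_0}\leq C_0\|\chi_S\nabla v\|_{L^2},\qquad v\in V,\quad S\subset\{1,\dots,d\}.
\label{stable}
\ee
Equivalently, each map $v\mapsto\chi_S\nabla v$ has closed range.
\end{definition}

We call an open set Lipschitz if, near each boundary point and in suitable orthonormal coordinates, it is the strict epigraph of a Lipschitz function. If its boundary is compact, it has finitely many connected components, with disjoint closures. We put $\Omega_0:=\R^m\setminus\overline\Omega$, and for $T\subset\{0,\dots,d\}$ we denote by $\Omega_T$ the interior of $\bigcup_{j\in T}\overline\Omega_j$.

\begin{definition}[see \cite{CDDS}]
The partition is {\em Lipschitz} if $\Omega$, the $\Omega_j$, and the $\Omega_T$ for $T\subset\{1,\dots,d\}$ are Lipschitz.
\end{definition}

The sets $\Omega_T$ with $0\in T$ are then Lipschitz too, being the exteriors of the others.

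\begin{lemma}
\label{extension}
A Lipschitz partition is stable. Moreover, for $S\subset\{1,\dots,d\}$ and $v\in V$, there exists $w\in V$ such that $w=v$ on $\Omega_S$ and $\|w\|_{H^1_0}\leq C\|v\|_{H^1(\Omega_S)}$.
\end{lemma}

\begin{proof}
Let $O:=\Omega_{S\cup\{0\}}$. Stein's theorem \cite{St} provides a bounded extension operator from $H^1(O)$ to $H^1(\R^m)$. The extension of $v_{|O}$ vanishes on $\Omega_0$, so it belongs to $V$, which proves the second claim. Next, let $\bar v$ be zero on the components of $O$ that meet $\Omega_0$, and equal to the mean of $v$ on each other component. By Poincar\'e's inequality, the extension $w\in V$ of $v_{|O}-\bar v$ satisfies $\|w\|_{H^1_0}\leq C\|\chi_S\nabla v\|_{L^2}$. Since $v-w\in V_S$, we obtain \eqref{stable}.
\end{proof}

\subsection{Interpolation up to infinite contrast}

We state the next lemma abstractly, since we shall use it twice. Let $T_j:V\to H_j$, $j=1,\dots,d$, be bounded operators into Hilbert spaces. Let $\Pi_y$ be the orthogonal projector in $\bigoplus_jH_j$ onto the range of
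\[
T_y:v\mapsto(\sqrt{y_j}\,T_jv)_{j=1,\dots,d}.
\]
For non-empty $I\subset\{1,\dots,d\}$, let $Y_I$ be the set of $y\in Y$ such that $y_j=\min_{i\in I}y_i$ for all $j\notin I$.

\begin{lemma}
\label{interp}
Assume that $(T_j)_{j\in S}$ has closed range for every $S$, and is injective for $S=\{1,\dots,d\}$. Let $r:=\#I$ and $k\geq1$. There exist at most $Ck^{r-1}$ nodes $y^i\in Y$ with the following property: for every $y\in Y_I$, there are weights $|\omega_i|\leq C$ such that
\[
\Big\|\Pi_y-\sum_i\omega_i\Pi_{y^i}\Big\|\leq Ce^{-k}.
\]
The constant $C$ depends only on the $T_j$.
\end{lemma}

\begin{proof}
There are finitely many orderings, so we may assume that $I=\{1,\dots,r\}$ and $y_1\geq\dots\geq y_d$. Let $K_0:=V$ and $K_l:=\bigcap_{j\leq l}\ker T_j$, so that $K_d=\{0\}$. Let $P_l$ be the orthogonal projector onto $K_{l-1}\cap K_l^\perp$. Then $\sum_lP_l$ is the identity, $T_jP_l=0$ for $j<l$, and the closed range assumption gives $\|P_jv\|_{H^1_0}\leq C\|T_jP_jv\|$.

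Set $s_l:=\sqrt{y_{l+1}/y_l}\in\,]0,1]$. The operator $M(s):=T_y\sum_ly_l^{-1/2}P_l$ has the same range as $T_y$, and its components are
\[
(M(s)v)_j=T_jP_jv+\sum_{l<j}s_l\cdots s_{j-1}\,T_jP_lv.
\]
It is thus a polynomial in $s$. For $s$ in the {\it closed} cube $[0,1]^{d-1}$,
\[
\|P_jv\|_{H^1_0}\leq C\|M(s)v\|+C\sum_{l<j}\|P_lv\|_{H^1_0},
\]
so by induction $\|v\|_{H^1_0}\leq C\|M(s)v\|$. Hence $M(s)^*M(s)$ is an operator polynomial which is invertible on the closed cube. It follows that
\[
\Pi_y=M(s)\big(M(s)^*M(s)\big)^{-1}M(s)^*
\]
extends holomorphically in $s$ to a complex neighbourhood of the cube.

On $Y_I$ we have $s_l=1$ for $l\geq r$. We interpolate in $s_1,\dots,s_{r-1}$ on a tensor grid of Chebyshev zeros, with $Ck$ points in each direction. This interpolation converges geometrically and its Lagrange polynomials are uniformly bounded. The nodes have positive coordinates, so they correspond to elements of $Y$.
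\end{proof}

To recover approximations of $u(y)$ in the energy norm, we use the following lemma.

\begin{lemma}
\label{transfer}
Let the partition be stable and let $X\subset L^2(\Omega)^m$ be a finite dimensional space. There exists a space $W\subset V$ with $\dim W\leq C\dim X$ such that
\[
\|v-P^y_Wv\|_y\leq C\dist\big(\sqrt{a(y)}\nabla v,X\big)_{L^2},\qquad v\in V,\quad y\in Y.
\]
\end{lemma}

\begin{proof}
Assume first that $y_1\geq\dots\geq y_d$, and define $P_l$ as above for $T_jv=\chi_j\nabla v$. By \eqref{stable}, there are bounded operators $L_l:L^2(\Omega)^m\to P_lV$ such that $P_lv=L_l(\chi_{\{1,\dots,l\}}\nabla v)$. For $G\in X$, put $w:=\sum_l\sum_{j\leq l}y_j^{-1/2}L_l(\chi_jG)$. Then
\[
v-w=\sum_l\sum_{j\leq l}y_j^{-1/2}L_l\big(\chi_j(\sqrt{a(y)}\nabla v-G)\big).
\]
The gradients of elements of $P_lV$ vanish on $\Omega_1,\dots,\Omega_{l-1}$, so $\|\cdot\|_y\leq\sqrt{y_l}\,\|\cdot\|_{H^1_0}$ on this space. Since $y_l\leq y_j$ for $j\leq l$, we get $\|v-w\|_y\leq C\|\sqrt{a(y)}\nabla v-G\|_{L^2}$. We take for $W$ the sum of the spaces $L_l(\chi_jX)$ over all $j$, $l$ and all orderings.
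\end{proof}

\subsection{A dichotomy}

Let $g\in V$ be the solution to $-\Delta g=f$, so that $\|g\|_{H^1_0}=C_f$.

\begin{theorem}
\label{dichotomy}
Consider an arbitrary partition.
\begin{enumerate}
\item[(i)] If it is stable, then for every $f$ and $n$ there exists a space $V_n$ of dimension at most $n$ such that
\[
\|u(y)-P^y_{V_n}u(y)\|_y\leq CC_f\exp\big(-cn^{\frac1{d-1}}\big),\qquad y\in Y'.
\]
\item[(ii)] If it is not stable, there exists $f\in H^{-1}(\Omega)$ with $c_f>0$ such that $d_n(\cN)\geq c/n$ for all $n\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $T_jv=\nabla v_{|\Omega_j}$. The variational form of \eqref{ellip} reads
\[
\sqrt{a(y)}\nabla u(y)=\Pi_y\Big(\sum_jy_j^{-1/2}\chi_j\nabla g\Big).
\]
By Lemma \ref{interp} with $r=d$, this field is within $CC_fe^{-k}$ of the span of the $\Pi_{y^i}(\chi_j\nabla g)$, for all $y\in Y'$. This span has dimension at most $Ck^{d-1}$, and we conclude by Lemma \ref{transfer}.

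(ii) Suppose that \eqref{stable} fails for $S$, which is then neither empty nor full. Define $A:V\to V$ by $\<Av,w\>_{H^1_0}=\int\chi_S\nabla v\cdot\nabla w$. Then $0\leq A\leq1$, and $0$ is an accumulation point of the spectrum of $A$. We can therefore pick intervals $[\alpha_i,\beta_i]\subset\,]0,1[$ with $\beta_{i+1}\leq4^{-i}\alpha_i$, and unit vectors $g_i$ in the corresponding spectral subspaces. We also pick non-zero $w_j\in H^1_0(\Omega_j)$, and define $f$ through
\[
g:=\sum_{j=1}^dw_j+\sum_{i\geq1}\frac{g_i}i.
\]
On $H^1_0(\Omega_j)$, the operator $A$ equals $1$ if $j\in S$ and $0$ otherwise. So the $g_i$ are orthogonal to these spaces, and $c_f>0$.

Let $u_i\in\cN$ be the solution with $y_j=1+2^i/\alpha_i$ for $j\in S$ and $y_j=1$ otherwise. Then $u_i=(1+2^i\alpha_i^{-1}A)^{-1}g$, and the spectral theorem gives
\[
\Big\|u_i-\sum_{j\notin S}w_j-\sum_{l>i}\frac{g_l}l\Big\|_{H^1_0}\leq2^{-i}C_f.
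\]
Hence $i(u_{i-1}-u_i)-g_i\to0$. Given any space of dimension $n$, one of the orthonormal vectors $g_{n+1},\dots,g_{3n}$ is at distance at least $1/\sqrt2$ from it. Thus $6n\,d_n(\cN)\geq1/\sqrt2-o(1)$, and the claim follows since $d_n(\cN)$ is non-increasing.
\end{proof}

\begin{remark}
A planar partition with a checkerboard cross point is not stable. Indeed, suppose that in some disc, which we rescale to the unit disc, the subdomains indexed by $S$ fill exactly the first and third quadrants. In polar coordinates, let $v=\phi(r)\psi(\theta)$, where $\psi$ is Lipschitz, equal to $1$ on the first quadrant and to $0$ on the third, and $\phi(r)=(1-|1+L^{-1}\ln r|)_+$. Then $\|\chi_S\nabla v\|_{L^2}^2=\pi/L$. An element of $V_S$ is constant on both quadrants, and the two constants agree because $\int_0^1dr/r=\infty$. Integrating the angular derivative over the second quadrant gives
\[
\dist(v,V_S)_{H^1_0}^2\geq\frac2\pi\int_0^1\phi(r)^2\frac{dr}r=\frac{4L}{3\pi},
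\]
which contradicts \eqref{stable} for large $L$. So \eqref{old} is false for general partitions.
\end{remark}

\section{Approximation rates on Lipschitz partitions}

In this section the partition is Lipschitz. By Lemma \ref{transfer}, it suffices to approximate the fields $\sqrt{a(y)}\nabla u(y)$ in $L^2$, and this can be done ball by ball. We write $tB$ for the ball concentric with $B$ and $t$ times as large.

\subsection{Junctions}

For $x\in\overline\Omega$, let $I(x):=\{j\in\{0,\dots,d\}:x\in\overline\Omega_j\}$.

\begin{lemma}
\label{junction}
One has $\#I(x)\leq m+1$. If equality holds, there exists $c_x\in\,]0,1[$ such that, for all $z\neq x$ close enough to $x$, the ball $B(z,c_x|z-x|)$ meets at most $m$ of the sets $\Omega_j$.
\end{lemma}

\begin{proof}
Let $I=I(x)$ and $r=\#I\geq2$. For a non-empty proper subset $T$ of $I$, the point $x$ lies on $\partial\Omega_T$. By the Lipschitz property, there is a unit vector $e_T$ such that
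\be
B(z+te_T,ct)\subset\Omega_T\qquad\text{for $z\in\overline{\Omega_T}$ close to $x$ and small $t>0$}.
\label{cone}
\ee
Near $x$, the set $\Omega_{I\setminus T}$ is the exterior of $\Omega_T$, so we may take $e_{I\setminus T}=-e_T$. On the $(r-1)$-dimensional space of $\xi\in\R^I$ with zero sum, define
\[
\Psi(\xi):=\int_{\min\xi}^{\max\xi}e_{\{j\,:\,\xi_j>t\}}\,dt\;\in\R^m.
\]
This map is continuous, odd and positively homogeneous. For $\xi\neq0$ we have $\Psi(\xi)=\sum_{i\leq q}t_ie_{T_i}$, with $T_1\subset\dots\subset T_q\neq I$, $q<r$, $t_i>0$ and $\sum t_i=\osc\xi:=\max\xi-\min\xi$. We apply \eqref{cone} successively with $T_1,\dots,T_q$, starting from $x$. Since one of the $t_i$ is at least $r^{-1}\osc\xi$, we find for small $\xi$ that
\be
B\big(x+\Psi(\xi),\,cr^{-1}\osc\xi\big)\subset\Omega_{T_q}.
\label{ball}
\ee
As $x\notin\Omega_{T_q}$, it follows that $cr^{-1}\osc\xi\leq|\Psi(\xi)|\leq\osc\xi$.

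The Borsuk--Ulam theorem \cite{Mat} says that an odd continuous map from the sphere $S^l$ to $\R^l$ has a zero. Therefore $r-2<m$. Suppose now that $r=m+1$. If $\Psi$ were not onto, its range would meet some line only at $0$, and projecting along this line would give an odd map from $S^{m-1}$ to $\R^{m-1}$ without zeros. So every $z$ close to $x$ has the form $x+\Psi(\xi)$ with $\xi$ small, and \eqref{ball} gives the claim, since $\#T_q\leq m$.
\end{proof}

\subsection{Local approximation}

Given a ball $B$, we say that $h\in V$ is {\it $y$-harmonic} in $B$ if $\<h,v\>_y=0$ for all $v\in V$ that vanish outside $B$. We denote by $\cH_y(B)$ the closure in $L^2(B\cap\Omega)^m$ of the corresponding fields $\sqrt{a(y)}\nabla h$. The next proof adapts the argument of \cite{HMP,LW}.

\begin{lemma}
\label{harmonic}
Let $B$ have radius at most $1$, let $y\in Y$, and let $s,J\geq1$ be integers. There exists a space of dimension at most $Cs^{m-1}$ which approximates every $G\in\cH_y(B)$ in $L^2(2^{-J}B\cap\Omega)^m$ with error at most $e^{-sJ}\|G\|_{L^2(B)}$. The constant $C$ is independent of $B,y,s,J$.
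\end{lemma}

\begin{proof}
Let $B_i:=2^{-i/s}B$ for $0\leq i\leq sJ$. Let $\delta$ be the thickness of the shell $B_i\setminus B_{i+1}$, and let $\Sigma$ be its middle third. If $h$ is $y$-harmonic in $B_i$, testing with $\eta^2h$, for a cut-off $\eta$ that varies only in $\Sigma$, gives
\[
\int_{B_{i+1}}a(y)|\nabla h|^2\leq C\delta^{-2}\int_\Sigma a(y)h^2.
\]
Cover $\Sigma$ by balls $Q$ of radius $\eps\delta$, centered in $\Sigma$, with bounded overlap. Their number is at most $C\eps^{-m}s^{m-1}$. If $h$ has zero mean on $Q\cap\Omega_j$, the local Poincar\'e inequality of the Lipschitz set $\Omega_j$ gives
\[
\|h\|_{L^2(Q\cap\Omega_j)}\leq C\eps\delta\|\nabla h\|_{L^2(CQ\cap\Omega_j)}.
\]
We impose this condition for all $Q$ and $j$, square, multiply by $y_j$, and sum. Fixing $\eps$ small enough, we find that the restriction $\cH_y(B_i)\to\cH_y(B_{i+1})$ has norm at most $e^{-2}$ on a subspace of codimension at most $N:=\lceil Cs^{m-1}\rceil$.

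This restriction is also a contraction. By Hadamard's inequality, it multiplies $2N$-dimensional volumes by at most $e^{-2N}$. The restriction $R$ from $B$ to $2^{-J}B$ thus multiplies them by at most $e^{-2NsJ}$, so every subspace of dimension $2N$ contains a unit vector $G$ with $\|RG\|\leq e^{-sJ}$. Hence the spectral subspace of $R^*R$ for the interval $]e^{-2sJ},1]$ has dimension less than $2N$. Its image under $R$ is the required space.
\end{proof}

The space in this lemma depends on $y$. We now remove this dependence by interpolating in the parameters that are present in the ball.

\begin{proposition}
\label{local}
Every $x\in\overline\Omega$ is the center of a ball $U$ with the following property. Let $B$ be a ball of radius $\rho$ such that $2B$ is contained in $U$ and meets at most $r$ of the sets $\Omega_1,\dots,\Omega_d$. For all integers $1\leq J\leq k$, there exists a space $X$ such that
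\[
\dim X\leq Ck^{r-1}(k/J)^{m-1}
\]
and
\[
\dist\big(\sqrt{a(y)}\nabla u(y),X\big)_{L^2(2^{-J}B\cap\Omega)}\leq CC_f\,\rho^{-1}e^{-k},\qquad y\in Y'.
\]
The constant $C$ depends only on the partition and on $U$.
\end{proposition}

\begin{proof}
We choose $U$ of radius at most $1$, and so small that:
\begin{itemize}
\item it meets only the $\Omega_j$ with $j\in I(x)$;
\item for $T\subset I(x)$, the set $U\cap\Omega_T$ lies in one component of $\Omega_T$;
\item every component of every $\Omega_j$ has a part of positive measure outside $U$.
\end{itemize}
Write $a=a(y)$ and $u=u(y)$. We first claim that there is a constant $\bar u$, equal to zero unless $U\subset\Omega$, such that
\be
\int_{U\cap\Omega}a|u-\bar u|^2\leq C\|u\|_y^2\leq CC_f^2.
\label{weighted}
\ee
Let $i=0$ if $0\in I(x)$, and otherwise let $i\in I(x)$ maximize $y_i$. Let $\bar u$ be the mean of $u$ on $U\cap\Omega_i$. For $j\in I(x)\setminus\{0\}$, Poincar\'e's inequality on one component of $\Omega_{\{i,j\}}$ gives $\|u-\bar u\|_{L^2(U\cap\Omega_j)}\leq C\|\nabla u\|_{L^2(\Omega_{\{i,j\}})}$. Since either $y_j\leq y_i$ or $\nabla u=0$ on $\Omega_i$, this proves \eqref{weighted}.

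Next, we apply Lemma \ref{interp} to
\[
T_jv:=(\nabla v_{|\Omega_j},\,v_{|\Omega_j\setminus U}).
\]
By the choice of $U$, $\|T_jv\|$ is equivalent to $\|v\|_{H^1(\Omega_j)}$. The closed range assumption therefore follows from Lemma \ref{extension}. Moreover, there are bounded operators $L_j$ such that $L_jT_jv=(\nabla v,v)_{|\Omega_j}$, and we put $L:=\bigoplus_jL_j$. For $G=(G',G'')\in L^2(\Omega)^m\times L^2(\Omega)$, define $w\in V$ by
\be
\<T_yw,T_yv\>=\int_\Omega\sqrt{a(y)}\,(G'\cdot\nabla v+G''v),\qquad v\in V,
\label{aux}
\ee
and set $E_yG:=\sqrt{a(y)}\nabla w$. Equation \eqref{aux} means that $T_yw=\Pi_yL^*G$. So the operators $E_y$ are uniformly bounded, and they satisfy the conclusion of Lemma \ref{interp}. If $G$ vanishes on $B$, then $w$ is $y$-harmonic in $B$.

Let $I$ be the set of $j\geq1$ such that $\Omega_j$ meets $2B$, which we may assume non-empty, and let $\tilde y\in Y_I$ agree with $y$ on $I$. Take a cut-off $\eta$ supported in $2B$, with $\eta=1$ on $B$, $0\leq\eta\leq1$ and $|\nabla\eta|\leq C/\rho$. Testing \eqref{ellip} with $\eta v$ shows that $w:=\eta(u-\bar u)\in V$ solves \eqref{aux} for the parameter $\tilde y$ and the data $G_0+G_1$, where
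\begin{align*}
G_0&=\big(a^{-1/2}\chi_B\nabla g,\;0\big),\\
G_1&=\big(a^{-1/2}(\eta-\chi_B)\nabla g+a^{1/2}(u-\bar u)\nabla\eta,\;\;(a^{-1/2}\nabla g-a^{1/2}\nabla u)\cdot\nabla\eta\big).
\end{align*}
Note that $G_1$ vanishes on $B$, and that $\|G_0\|+\|G_1\|\leq CC_f/\rho$ by \eqref{weighted}. On $B$ we thus have
\[
\sqrt a\,\nabla u=E_{\tilde y}(G_0+G_1)=\sum_i\omega_iE_{y^i}G_0+\sum_i\omega_iE_{y^i}G_1+O(C_f\rho^{-1}e^{-k}),
\]
with at most $Ck^{r-1}$ nodes $y^i$, independent of $y$. Each $E_{y^i}G_0$ lies in the span of the $d$ fields $E_{y^i}(\chi_j\chi_B\nabla g,0)$. Each $E_{y^i}G_1$ belongs to $\cH_{y^i}(B)$, and we approximate it by Lemma \ref{harmonic} with $s=\lceil2k/J\rceil$. The resulting error is at most $Ck^{r-1}e^{-2k}C_f/\rho$. The sum of all these spaces has the required properties.
\end{proof}

\subsection{Approximation rates and $n$-widths}

\begin{theorem}
\label{upper}
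Let the partition be Lipschitz, and let $p$ be given by \eqref{defp}. For every $f$ and $n$, there exists a space $V_n\subset V$ of dimension at most $n$ such that
\be
\|u(y)-P^y_{V_n}u(y)\|_y\leq CC_f\exp(-cn^{1/p}),\qquad y\in Y'.
\label{energy}
\ee
In particular, $d_n(\cN)\leq CC_f\exp(-cn^{1/p})$. If $c_f>0$, then for all $y\in Y$,
\be
\|u(y)-P^y_{V_n}u(y)\|_{H^1_0}\leq C\frac{C_f}{c_f}\exp(-cn^{1/p})\,\|u(y)\|_{H^1_0}.
\label{relative}
\ee
The estimate \eqref{relative} also holds with $P_{V_n}$ in place of $P^y_{V_n}$, and with $\|\cdot\|_y$ on both sides. The constants $c$ and $C$ depend only on the partition.
\end{theorem}

\begin{proof}
For $d<2m$, \eqref{energy} follows from Lemma \ref{extension} and Theorem \ref{dichotomy}. Let $d\geq2m$. We claim that each $x\in\overline\Omega$ has a neighbourhood on which, for every $k\geq1$, the fields $\sqrt{a(y)}\nabla u(y)$, $y\in Y'$, are approximated within $CC_fe^{-k/2}$ by a space of dimension at most $Ck^p$.

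If $\#I(x)\leq m$, this is Proposition \ref{local} with $B=\frac12U$, $r=m$ and $J=1$, which gives the dimension $Ck^{2m-2}$.

Otherwise $\#I(x)=m+1$, by Lemma \ref{junction}. Fix a small $\rho>0$ and let $J:=\lceil k^{1/m}\rceil$. Proposition \ref{local} with $B=B(x,\rho)$ and $r=m+1$ treats the core $B(x,2^{-J}\rho)$ in dimension
\[
Ck^m(k/J)^{m-1}\leq Ck^{2m-2+1/m}.
\]
The rest of $B(x,\rho)$ is covered by $CJ$ balls $B(z,c_x|z-x|/4)$ with $2^{-J}\rho\leq|z-x|\leq\rho$. For each of them, Lemma \ref{junction} allows us to apply the proposition to $B(z,c_x|z-x|/2)$, with $r=m$ and a single dyadic step. Together, these balls require the dimension $CJk^{2m-2}\leq Ck^p$. The total error is at most $CC_fJ2^Je^{-k}\leq CC_fe^{-k/2}$, and the claim is proved.

We cover $\overline\Omega$ by finitely many such neighbourhoods. Here, as above, local spaces are combined by restricting them to disjoint measurable pieces and summing. Lemma \ref{transfer} then gives \eqref{energy}. The other estimates follow from \eqref{frame} when $\min_j y_j=1$, and by homogeneity for all $y\in Y$.
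\end{proof}

\section{Optimality of the rates}

We now construct a Lipschitz partition on which the exponent $1/p$ cannot be improved. In this section, $\Omega$ is the ball $B(0,10d+10)$, and all constants depend only on $m$ and $d$.

We take $y=(1+z_1,\dots,1+z_{d-1},1)$ and $f=-\divergence F$, with $F\in L^2(\Omega)^m$. Let $\Pi$ be the orthogonal projector of $L^2(\Omega)^m$ onto $\nabla V$. For $z\in\C^{d-1}$ with $\|z\|_\infty<1$,
\be
\nabla u(y)=\sum_{l\geq0}(-\Pi Z)^l\,\Pi F=\sum_\alpha U_\alpha z^\alpha,\qquad Z:=\sum_{j<d}z_j\chi_j.
\label{neumann}
\ee
Our aim is to make about $k^p$ of the Taylor coefficients $U_\alpha$, all of order $O(k)$, linearly independent in a quantitative way. To this end we add many small bumps to the interfaces, and bound a determinant from below. We first study a model in which groups of bumps are replaced by points.

\subsection{Propagation of smallness and kernel determinants}

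Let $\D(w,\rho)$ be the closed polydisc of center $w$ and radius $\rho$ in $\C^q$. It is essential that the following estimates do not depend on $q$.

\begin{lemma}
\label{propag}
Let $\Theta$ and $\Theta'$ be holomorphic near $\D(w,4\rho)$ and bounded by $1$ on it. Write $\|\Theta\|_\eta:=\max_{\D(w,\eta)}|\Theta|$. With an absolute constant $C$, the following hold.
\begin{enumerate}
\item[(i)] For $0<\eta\leq\rho$, one has $\|\Theta\|_\eta\geq\|\Theta\|_{2\rho}^{C\ln(2\rho/\eta)}$. If $w$ is real, the same bound holds for the maximum over the real points of $\D(w,\eta)$.
\item[(ii)] $\|\Theta\Theta'\|_{3\rho}\geq(\|\Theta\|_\rho\|\Theta'\|_\rho)^3$.
\item[(iii)] If $q=1$ and $w=0$, then $\max_{[\rho,2\rho]}|\Theta|\geq|\Theta(0)|^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the two-constants theorem \cite{Ra}: if a holomorphic function is bounded by $1$ on a disc and by $\delta\leq 1$ on a segment inside it, then at any point it is bounded by $\delta^\omega$, where $\omega>0$ is the harmonic measure of the segment from that point. This gives (iii).

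The first part of (i) is Hadamard's three circles theorem on the complex lines through $w$. For the second part, use it with $\eta/4$ to get a point $w+w'+{\rm i}w''$, with $w',w''$ real. Then apply the two-constants theorem to $\tau\mapsto\Theta(w+w'+\tau w'')$, with the disc $|\tau|<2$, the segment $[-1,1]$ and the point ${\rm i}$.

For (ii), parametrize by $\tau$ the complex line that passes through maximum points of $|\Theta|$ and $|\Theta'|$ on $\D(w,\rho)$, at $\tau=1$ and $\tau=-1$. The circle $|\tau|=2$ lies in $\D(w,3\rho)$, and its Poisson kernel at $\pm1$ is at least $1/3$. Since $\ln|\Theta|\leq0$ is subharmonic, its mean on this circle is at least $3\ln\|\Theta\|_\rho$. We add this to the same inequality for $\Theta'$.
\end{proof}

We shall apply the lemma after dividing each function by its upper bound. These bounds will never exceed a fixed power of the inverse of the lower bound being propagated, so they only affect the constants.

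Away from the diagonal, $\Pi$ has the matrix kernel
\[
\Pi(x,t)=K(x-t)+R(x,t),\qquad K(x)=-\nabla^2\Phi(x)=\frac{|x|^2{\rm Id}-m\,xx^T}{|S^{m-1}|\,|x|^{m+2}},
\]
where $\Phi$ is the fundamental solution of $-\Delta$, and $R$ is real analytic on $\Omega\times\Omega$. The kernel $K$ is even, symmetric, traceless and homogeneous of degree $-m$. It extends holomorphically to $\{|{\rm Im}\,x|<c|{\rm Re}\,x|\}$, with $|K(x)|\leq C|x|^{-m}$. With $e_1,\dots,e_m$ the canonical basis, we set
\[
\zeta:=\frac{e_1+{\rm i}e_2}{\sqrt2},\qquad\Gamma(x,t):=\zeta^T\Pi(x,t)\zeta,\qquad\Gamma_0(x,t):=\zeta^TK(x-t)\zeta.
\]
Note that $\zeta^T\zeta=0$ and $\zeta^T\bar\zeta=1$.

\begin{lemma}
\label{kerneldet}
Let $x^*\neq t^*$ be points of $\Omega$, and let $\eps>0$ be small enough. There exists $C=C(x^*,t^*,\eps)$ such that, for all $k\geq2$ and $n\leq k^{m-1}$, one can find $x_1,\dots,x_n\in\D(x^*,\eps)$ and $t_1,\dots,t_n\in\D(t^*,\eps)$ with
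\[
\big|\det[\Gamma(x_i,t_j)]_{i,j}\big|\geq e^{-Cnk\ln k}.
\]
The same statement holds for $\Gamma_0$.
\end{lemma}

\begin{proof}
All determinants below are bounded by $n!\,C^n$. We first consider $\Gamma_0$ with the centers $(e_1,0)$. Let primes denote the last $m-1$ coordinates. When the first coordinate $h$ of $x-t$ is positive, the partial Fourier transform of $\Phi$ gives
\[
\Gamma_0(x,t)=-\int_{\R^{m-1}}e^{-h|\xi|}\,e^{{\rm i}\xi\cdot(x'-t')}\,\frac{(|\xi|+\xi_1)^2}{4|\xi|}\,\frac{d\xi}{(2\pi)^{m-1}}.
\]
Take distinct $\beta_1,\dots,\beta_n\in\{0,\dots,k-1\}^{m-1}$, and apply $\prod_i\partial_{x_i'}^{\beta_i}\partial_{t_i'}^{\beta_i}$ to the determinant at $x_i=e_1$, $t_i=0$. Up to a factor of modulus one, we get the Gram determinant of the monomials $\xi^{\beta_i}$ for a positive measure whose density is bounded below on $[1,2]^{m-1}$. The orthonormal Legendre polynomials of this cube with coordinate degrees below $k$ have coefficients at most $e^{Ck}$. So the eigenvalues of the Gram matrix are at least $e^{-Ck}$, and Cauchy's estimates give the claim in this case.

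With the points just found, consider
\[
\tau\mapsto\det\big[\Gamma_0(x_i,t_j)+\tau^m\zeta^TR(\tau x_i,\tau t_j)\zeta\big].
\]
This function is holomorphic in a fixed disc $|\tau|\leq4\tau_0\leq1$, and for $\tau>0$ it equals $\tau^{mn}\det[\Gamma(\tau x_i,\tau t_j)]$. Lemma \ref{propag}(iii) gives the claim for $\Gamma$, with the centers $(\tau e_1,0)$ for some $\tau\in[\tau_0,2\tau_0]$.

Finally, the set $\{(x,t)\in\Omega^2:x\neq t\}$ is connected. For either kernel, we move the centers to $(x^*,t^*)$ in a bounded number of steps of length at most $\eps$, inside a fixed compact subset of this set. At each step we apply Lemma \ref{propag}(i) with $\rho=\eta=\eps$.
\end{proof}

\subsection{A family of Lipschitz partitions}

The subdomain $\Omega_d$ serves as a background. The other indices are grouped as follows.
\begin{itemize}
\item If $d<2m$, let $\sB:=\{1,\dots,\min(d,m)-1\}$, and let $\sA$ be the set of the remaining indices $j<d$, possibly empty. It has at most $m-1$ elements.
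\item If $d\geq2m$, let $\sB:=\{1,\dots,m-1\}$ and $\sA:=\{m+1,\dots,2m-1\}$. The index $m$ plays a separate role, and the indices $2m\leq j<d$ are called inert.
\end{itemize}
To each $j<d$ we attach a center $c_j$ and a coordinate $\iota(j)$. For $j\in\sB$, and for $j=m$ when $d\geq2m$, we take $c_j=0$ and $\iota(j)=j$. For $j\in\sA$ we take $c_j=t^*:=10e_1$, with $\iota$ injective from $\sA$ to $\{1,\dots,m-1\}$. For inert $j$ we take $c_j=10je_1$ and $\iota(j)=1$.

Let $c_0:=1/(8m)$. We call $\psi=(\psi_j)_{j<d}$ {\it admissible} if each $\psi_j$ is $2c_0$-Lipschitz and supported in $B(c_j,1/2)$. We then set $\phi_d:=0$ and
\[
\phi_j(x):=(x-c_j)_{\iota(j)}-(|x-c_j|-1)_+^2+\psi_j(x),\qquad j<d,
\]
and we define $\Omega_j:=\{x\in\Omega:\phi_j(x)>\phi_i(x)\text{ for all }i\neq j\}$. These sets are non-empty.

\begin{lemma}
For admissible $\psi$, this is a Lipschitz partition.
\end{lemma}

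\begin{proof}
Let $T\subset\{1,\dots,d-1\}$, and let $x$ be a zero of $\max_{i\in T}\phi_i-\max_{j\notin T}\phi_j$. It suffices to find a direction $v$ along which this difference increases at a positive rate near $x$, since its zero set is then locally a Lipschitz graph. Only the {\it active} indices matter, those for which $\phi_j(x)$ is maximal. As $\phi_j<0$ outside $B(c_j,3)$, the active $j<d$ share one center, which we translate to the origin.

If $|x|<1$, take for $v$ the sum of the $e_{\iota(i)}$ over the active $i\in T$. The rate is at least $1-4c_0\sqrt m>0$.

If $|x|\geq1$, the $\phi_j$ are $C^1$ near $x$, and it suffices to check that the active gradients are affinely independent. With $w:=(|x|-1)_+^2$, they equal $e_{\iota(j)}-\nabla w$ for $j<d$ and $0$ for $j=d$. A dependence requires that $d$ be active, and that $\nabla w$ be an affine combination of the active $e_{\iota(j)}$. Then $\nabla w\neq0$, so $|x|>1$. Moreover $x_{\iota(j)}=w$ for these $j$, hence $x\cdot\nabla w=w$. This is impossible for $|x|>1$.
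\end{proof}

The bumps have the following shapes. For $1\leq\iota\leq m$, let $Q_\iota$ be the ball of radius $1/(8\sqrt m)$ centered at $-\frac1{2\sqrt m}\sum_{i\neq\iota}e_i$. Its closure lies in $\{1/4<|x|<1\}$, and $x_i<0$ on it for all $i\neq\iota$. A {\it cap} in direction $\iota$ is a non-empty set
\[
D=\{x:-\varphi(x)<x_\iota<0\},
\]
where $\varphi\geq0$ is $c_0$-Lipschitz and supported in $Q_\iota$. We write $M_D:=\int_DK(x)\,dx$.

For each $\iota$, the matrices $M_D$ span the space of traceless symmetric matrices. Indeed, let $S$ in this space be orthogonal to all of them, so that $\int_Dx^TSx\,|x|^{-m-2}dx=0$ for every cap. Any point $x$ with $x_\iota<0$, close enough to the center of $Q_\iota$, lies on the surface $x_\iota=-\varphi(x)$ for some $\varphi$ of Lipschitz constant at most $c_0/2$. Adding a small bump to $\varphi$ enlarges the cap by a set of positive measure, arbitrarily close to $x$. Hence $x^TSx=0$ on an open set, and $S=0$. For each $\iota$ we fix a finite family of caps whose matrices span, and we use only these.

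\subsection{A point model}

Let $k=J^m$, with $J$ a large integer. If $d\geq2m$, we put $k':=J^{m-1}=k/J$ and
\begin{gather*}
\Lambda_\sA:=\{0,2,\dots,2k'-2\}^\sA,\qquad\Lambda_\sB:=\{0,2,\dots,2k-2\}^\sB,\\
\Lambda_*:=\{2k,2k+2,\dots,4k-2\}.
\end{gather*}
We view $\alpha=(\mu,\ell,\nu)\in\Lambda:=\Lambda_\sA\times\Lambda_*\times\Lambda_\sB$ as a multi-index in $z$, where $\ell$ is the power of $z_m$ and the inert variables do not appear. If $d<2m$, we put $k':=k$ and omit the factor $\Lambda_*$. In both cases,
\[
N:=\#\Lambda=k^p,\qquad|\alpha|\leq Ck\quad\text{for }\alpha\in\Lambda.
\]

Suppose that $d\geq2m$. We split $\Lambda_*$ into $J$ groups of $k'$ elements, labelled by $b(\ell)\in\{J+1,\dots,2J\}$. Given a small $\lambda>0$, we set $\lambda_\alpha:=\lambda^{b(\ell)}$. To each $\alpha\in\Lambda$ we attach three {\it sites}: an {\it emitter} at $t_\alpha$, a {\it relay} at $\lambda_\alpha r_\alpha$, and a {\it receiver} at $\lambda_\alpha x_\alpha$. The variables $w=(t_\alpha,r_\alpha,x_\alpha)_\alpha$ range near the point $w^*$ whose components are all equal to $(t^*,r^*,x^*)$, where
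\[
r^*:=-(e_1+\dots+e_{m-1}),\qquad x^*:=-e_m.
\]
We define
\be
\cE(w):=\sum_{\pi,\pi',\pi''}\sgn(\pi'')\prod_{\alpha\in\Lambda}\Gamma\big(\lambda_{\pi''\alpha}x_{\pi''\alpha},\,\lambda_{\pi'\alpha}r_{\pi'\alpha}\big)\,\Gamma\big(\lambda_{\pi'\alpha}r_{\pi'\alpha},\,t_{\pi\alpha}\big),
\label{defE}
\ee
where $\pi,\pi',\pi''$ run over the permutations of $\Lambda$ that preserve $\mu$, $\ell$ and $\nu$, respectively.

If $d<2m$, there are no relays. We take $\lambda_\alpha:=1$, $x^*:=0$, and
\[
\cE(w):=\sum_{\pi,\pi''}\sgn(\pi'')\prod_{\alpha\in\Lambda}\Gamma(x_{\pi''\alpha},t_{\pi\alpha}).
\]

In both cases, we enumerate the numbers $(N+i)/(Nk)$, $1\leq i\leq N$, as $(h_\alpha)_{\alpha\in\Lambda}$, and define the reference configuration $w^0$ by
\[
t_\alpha^0:=t^*-h_\alpha e_m,\qquad r_\alpha^0:=(1+h_\alpha)r^*,\qquad x_\alpha^0:=x^*-h_\alpha e_m.
\]
Finally, we set $\rho:=1/(10Nk)$.

\begin{lemma}
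\label{model}
Let $\lambda_0>0$ be a small enough constant. For large $k$, there exist $\lambda\in[\lambda_0,2\lambda_0]$ and a real $w$ such that
\[
\|w-w^0\|_\infty\leq c_0\rho\qquad\text{and}\qquad|\cE(w)|\geq e^{-CNk\ln^2k}.
\]
\end{lemma}

\begin{proof}
For a small fixed $\eps$, the function $\cE$ is holomorphic on $\D(w^*,9\eps)$, and bounded there by $(N!)^3e^{CJN}\leq e^{CNk}$. Also $w^0\in\D(w^*,\eps)$ for large $k$. By Lemma \ref{propag}(i), with center $w^0$ and $\eta=c_0\rho$, it suffices to find a complex $w\in\D(w^*,3\eps)$ such that
\be
|\cE(w)|\geq e^{-CNk\ln k}.
\label{goal}
\ee

If $d<2m$, take $t_\alpha=t_\mu$ and $x_\alpha=x_\mu$ depending only on $\mu$. Then $\cE$ is a positive integer multiple of $(\det[\Gamma(x_\mu,t_{\mu'})])^{\#\Lambda_\sB}$. Since $\#\Lambda_\sA\leq k^{m-1}$, Lemma \ref{kerneldet} gives \eqref{goal}.

Let now $d\geq2m$. Put $\Lambda':=\Lambda_\sA\times\Lambda_*$ and $N':=\#\Lambda'$. Each of the $J$ groups of $\Lambda'$ has $(k')^m=k^{m-1}$ elements. We take $t_\alpha=t_\mu$, $r_\alpha=r_{\mu\ell}$ and $x_\alpha=x_{\mu\ell}$, and introduce
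\[
\Delta_1:=\det\big[\Gamma(\lambda^{b(\ell)}x_{\mu\ell},\lambda^{b(\ell')}r_{\mu'\ell'})\big]_{\Lambda'\times\Lambda'},\qquad
\Delta_2:=\prod_{\ell\in\Lambda_*}\det\big[\Gamma(\lambda^{b(\ell)}r_{\mu\ell},t_{\mu'})\big]_{\mu,\mu'}.
\]
In \eqref{defE}, the terms no longer depend on $\pi$. For each $\nu$, let $\tau_\nu:\Lambda'\to\Lambda'$ send $(\mu,\ell)$ to the $\Lambda'$-component of $\pi'(\mu,\ell,\nu)$. Summing over $\pi''$ gives zero unless all $\tau_\nu$ are permutations, and it then gives the factor $\prod_\nu(\sgn(\tau_\nu)\Delta_1)$. All families of $\ell$-preserving permutations $\tau_\nu$ arise from the same number of $\pi'$, and summing over each $\tau_\nu$ produces $\Delta_2$. Hence
\be
\cE\ \text{ is a positive integer multiple of }\ (\Delta_1\Delta_2)^{\#\Lambda_\sB}.
\label{product}
\ee
Both $\Delta_i$ are bounded by $e^{CN'k}$ on the polydisc of radius $4\eps$. We show that each of them reaches $e^{-CN'k\ln k}$ on the polydisc of radius $\eps$. Then \eqref{goal} follows from \eqref{product} and Lemma \ref{propag}(ii).

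For $\Delta_1$, we use in each group the $k^{m-1}$ pairs of points given by Lemma \ref{kerneldet} for $\Gamma_0$ and the centers $(x^*,r^*)$. Multiply each row by $\lambda^{mb}$, where $b=b(\ell)$, and write $b'=b(\ell')$. The entries become
\[
\Gamma_0(x,\lambda^{b'-b}r)\quad\text{if }b'\geq b,\qquad\lambda^{m(b-b')}\,\Gamma_0(\lambda^{b-b'}x,r)\quad\text{if }b'<b,
\]
plus the term $\lambda^{mb}\zeta^TR(\lambda^bx,\lambda^{b'}r)\zeta$. They are holomorphic and bounded for $|\lambda|\leq4\lambda_0$. At $\lambda=0$ the matrix is block triangular, and its determinant is at least $e^{-CN'k\ln k}$ in modulus. Lemma \ref{propag}(iii) provides a suitable $\lambda\in[\lambda_0,2\lambda_0]$, which we now fix.

For $\Delta_2$, we use as variables the positions $\xi_{\mu\ell}:=\lambda^{b(\ell)}r_{\mu\ell}$. Apply Lemma \ref{kerneldet} to $\Gamma$, with the centers $(0,t^*)$ and with $k'$ in place of $k$, and use the resulting points for every $\ell$. This gives $t_\mu\in\D(t^*,\eps)$ and $\xi_{\mu\ell}\in\D(0,\eps)$ such that $|\Delta_2|\geq e^{-CN'k'\ln k}$. We keep the $t_\mu$ fixed. On the polydisc of center $(\lambda^{b(\ell)}r^*)_{\mu,\ell}$ and radius $4\eps$, we have $|\Delta_2|\leq e^{CN'\ln k}$, and our point is within $2\eps$ of the center. Lemma \ref{propag}(i) with $\eta=\eps\lambda^{2J}$ therefore gives points $r_{\mu\ell}\in\D(r^*,\eps)$ such that $|\Delta_2|\geq e^{-CN'Jk'\ln k}$. Since $Jk'=k$, this is the required bound.
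\end{proof}

\subsection{From points to interfaces}

\begin{proposition}
\label{step}
Let $\psi$ be admissible and vanish near $0$ and $t^*$, and let $F\in L^2(\Omega)^m$. For all large enough $k=J^m$, one can modify $\psi$ and $F$ within distance $3/k$ of $\{0,t^*\}$ in such a way that the following hold. The new $\psi$ is admissible and vanishes near $0$ and $t^*$, the field $F$ changes by at most $1/k$ in $L^2$, and
\be
\big|\det[\<U_\alpha,G_\beta\>_{L^2}]_{\beta,\alpha\in\Lambda}\big|\geq e^{-CNk\ln^2k}
\label{bigdet}
\ee
for some fields $G_\beta$ with $\|G_\beta\|_{L^2}\leq e^{Ck}$. The constant $C$ does not depend on $\psi$, $F$ or $k$.
\end{proposition}

\begin{proof}
{\it Step 1: moving the junctions.} Take $\lambda$ and $w$ from Lemma \ref{model}. Each site $s$ has a position $X_s$ and a reference position $X_s^0$, given by $w$ and $w^0$. We give it the radius $\rho_s:=\rho$ if it is an emitter, and $\rho_s:=\lambda_\alpha\rho$ otherwise. Its {\it types} are the indices in $\sA$ for an emitter, the index $m$ for a relay, and the indices in $\sB$ for a receiver.

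For large $k$, the closed balls of center $X_s^0$ and radius $3\rho_s$ are disjoint. They avoid $0$, $t^*$ and the support of $\psi$, and they lie within distance $3/k$ of $\{0,t^*\}$. For each site $s$ and each of its types $j$, we add to $\psi_j$ the $c_0$-Lipschitz function
\[
(X_s^0-X_s)_{\iota(j)}\,\min\big\{1,\,(3-|x-X_s^0|/\rho_s)_+\big\}.
\]
On $B(X_s,\rho_s)$, we then have $\phi_j(x)=(x-X_s)_{\iota(j)}$ for the types of $s$, and $\phi_j<0$ for all other $j<d$. From now on, the $\chi_j$ refer to this modified partition.

\medskip
{\it Step 2: switches and terminals.} Let $0<\kappa\leq1/4$. At each site we place {\it elements}, one at each of the levels $i=1,2,\dots$ up to a last one. The element at level $i$ is a set $E=X_s+\rho_s\kappa^iD$. It is either a {\it switch} of some type $j=j(E)$, and $D$ is a cap in direction $\iota(j)$, or a {\it terminal}, and $D=Q_1$. For $\alpha=(\mu,\ell,\nu)$:
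\begin{itemize}
\item the emitter has $\mu_j$ switches of each type $j\in\sA$, followed by a terminal;
\item the relay has $\ell$ switches of type $m$;
\item the receiver has $\nu_j$ switches of each type $j\in\sB$, followed by a terminal.
\end{itemize}
The elements have disjoint closures, and the number of switches is
\[
N_0:=\sum_{\alpha\in\Lambda}|\alpha|\leq CNk.
\]
A terminal $E$ carries the field $v\chi_E/|E|$, with $v\in\{e_1,e_2\}$. We call it $F_\alpha$ for the emitter of $\alpha$, and $G_\alpha$ for the receiver. These fields have norms at most $e^{Ck}$ as long as $\kappa$ is bounded below. The caps and the vectors $v$ are chosen in Step 5.

To turn on a switch $E$ whose cap is defined by $\varphi$, we add $\rho_s\kappa^i\varphi((x-X_s)/(\rho_s\kappa^i))$ to $\psi_{j(E)}$. This transfers $E$ from $\Omega_d$ to $\Omega_{j(E)}$, and $\psi$ remains admissible whichever switches are on.

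\medskip
{\it Step 3: a multilinear coefficient.} In \eqref{neumann}, replace $Z$ and $F$ by
\[
\sum_{j<d}z_j\chi_j+\sum_E\theta_Ez_{j(E)}\chi_E\qquad\text{and}\qquad F+\sum_\alpha\sigma_\alpha F_\alpha,
\]
where $E$ runs over the switches. For $\theta\in\{0,1\}^{N_0}$, this corresponds to an actual partition. Each $U_\alpha$ has degree at most $|\alpha|$ in $\theta$ and is affine in $\sigma$. So the determinant in \eqref{bigdet} is a polynomial of total degree at most $N_0+N$, in $N_0+N$ variables. Let $\cC$ be its coefficient of $\prod\theta_E\prod\sigma_\alpha$.

As in the combinatorial Nullstellensatz \cite{Al}, the mixed difference in all variables annihilates every other monomial. Taking it over $\theta_E\in\{0,1\}$ and $\sigma_\alpha\in\{0,\sigma_0\}$, we find values for which the determinant is at least $2^{-N_0-N}\sigma_0^N|\cC|$ in modulus. With $\sigma_0=e^{-Ck}$ and $C$ large, $F$ changes by at most $1/k$. It thus remains to obtain
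\be
|\cC|\geq e^{-CNk\ln^2k},\qquad\text{with $\kappa$ bounded below.}
\label{goalC}
\ee

The coefficient $\cC$ is of top degree, so it involves neither the $\chi_j$ nor $F$. By \eqref{neumann},
\be
\cC=(-1)^{N_0}\sum\sgn(\pi'')\prod_{\alpha\in\Lambda}\big\<\Pi\chi_{E_{|\alpha|}}\Pi\cdots\chi_{E_1}\Pi F_{\pi\alpha},\,G_{\pi''\alpha}\big\>_{L^2}.
\label{paths}
\ee
The sum runs over all permutations $\pi,\pi''$ of $\Lambda$, and over all ways of distributing the switches into ordered lists $(E_1,\dots,E_{|\alpha|})$, one for each $\alpha$, with exactly $\alpha_j$ switches of type $j$. It has at most $(N!)^2N_0!$ terms. Each term is a system of $N$ disjoint paths, going from emitter terminals to receiver terminals and covering all switches. Its value is an integral over the elements, with one kernel $\Pi(\cdot,\cdot)$ for each hop between consecutive elements.

\medskip
{\it Step 4: the leading order in $\kappa$.} We rescale each element to its shape $D$. A switch at level $i$ contributes the factor $(\rho_s\kappa^i)^m$, while a terminal contributes an average. A hop within one site, between levels $i<i'$ and rescaled points $\xi,\xi'$, contributes
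\be
(\rho_s\kappa^i)^{-m}\big(K(\xi-\kappa^{i'-i}\xi')+(\rho_s\kappa^i)^mR(\cdot,\cdot)\big).
\label{hop}
\ee
The bracket is holomorphic and bounded on a fixed disc $|\kappa|\leq4\kappa_0\leq1/2$, and it equals $K(\xi)$ at $\kappa=0$. Distinct sites satisfy $|X_s-X_{s'}|\geq\rho_s+\rho_{s'}$. So a hop between them is holomorphic on the same disc, is bounded by $C(\rho_s\rho_{s'})^{-m/2}$, and equals the kernel between $X_s$ and $X_{s'}$ at $\kappa=0$.

We count the powers of $\kappa$ at one site. The hops within the site split its elements into {\it runs}, the maximal pieces of paths that stay in the site. We root each run at its element of largest level, and charge each hop to its endpoint farther from the root. This shows that
\[
\sum_{\text{hops}}\min(i,i')\leq\sum_{\text{elements}}i-\sum_{\text{roots}}i.
\]
The last element of the site is always a root. Hence the total power of $\kappa$ is at least $0$ for an emitter or a receiver, and at least $m\ell$ for a relay. Equality holds exactly when the site forms a single run, along which the levels decrease away from the root.

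It follows that $\tilde\cC(\kappa):=\cC/\prod_{\text{relays}}\kappa^{m\ell}$ is holomorphic for $|\kappa|\leq4\kappa_0$. Each switch belongs to two hops, which compensate its factor $\rho_s^m$. Therefore
\[
|\tilde\cC(\kappa)|\leq(N!)^2N_0!\,C^{N_0+N}\prod_{\text{terminals}}\rho_s^{-m/2}\leq e^{CNk\ln k}.
\]

At $\kappa=0$, only the systems that give equality at every site remain. In such a system, each path crosses one whole emitter, then some whole relays, then one whole receiver. Counting the switches of each type shows that $\pi$ preserves $\mu$ and that $\pi''$ preserves $\nu$. Since $\Lambda_*\subset[2k,4k[$, the path of $\alpha$ crosses exactly one relay, say that of $\pi'\alpha$, and $\pi'$ preserves $\ell$. If $d<2m$, it goes directly from the emitter to the receiver.

Write $M_i:=M_D$ for the switch at level $i$ of a given site. By \eqref{hop}, an emitter or a receiver with $l$ switches acts at $\kappa=0$ as the vector
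\[
\hat v:=M_1M_2\cdots M_l\,v.
\]
In a relay, each switch is visited either before or after all those of larger level. So, up to the volume factor $\rho_s^m|D|$ of its last switch, a relay acts as the matrix
\[
W:={\cal A}_1{\cal A}_2\cdots{\cal A}_{\ell-1}{\rm Id},\qquad{\cal A}_iP:=M_iP+PM_i.
\]
We conclude that $\tilde\cC(0)=\pm\,\cE'\prod_{\text{relays}}\rho_s^m|D|$. Here $\cE'$ is defined like $\cE(w)$, with each product $\Gamma\,\Gamma$ replaced by $\hat v^T\,\Pi\,W\,\Pi\,\hat v$, formed with the data of the three sites involved. If $d<2m$, each $\Gamma$ is replaced by $\hat v^T\,\Pi\,\hat v$.

\medskip
{\it Step 5: choice of the caps.} The quantity $\cE'$ is multilinear in all the matrices $M_i$ and vectors $v$. Let us substitute
\[
M_i=\zeta\zeta^T\ \text{ for odd }i,\qquad M_i=\bar\zeta\bar\zeta^T\ \text{ for even }i,\qquad v=\zeta.
\]
Every site has an even number of switches. Using $\zeta^T\zeta=0$ and $\zeta^T\bar\zeta=1$, we get $\hat v=\zeta$ and $W=2^{\ell/2}\zeta\zeta^T$. So this substitution gives $|\cE'|\geq|\cE(w)|$.

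The matrices $\zeta\zeta^T$ and $\bar\zeta\bar\zeta^T$ are symmetric and traceless. They are thus complex linear combinations, with bounded coefficients, of the $M_D$ in each of our finite families, and $\zeta$ is a combination of $e_1$ and $e_2$. Expanding by multilinearity, we find an actual choice of caps and vectors for which $|\cE'|\geq C^{-N_0-N}|\cE(w)|$. As $\rho_s\geq e^{-Ck}$, Lemma \ref{model} yields $|\tilde\cC(0)|\geq e^{-CNk\ln^2k}$. Finally, Lemma \ref{propag}(iii) provides $\kappa\in[\kappa_0,2\kappa_0]$ for which \eqref{goalC} holds.
\end{proof}

\subsection{Lower bounds for the $n$-widths}

\begin{theorem}
\label{lower}
Let $m,d\geq2$, and let $p$ be given by \eqref{defp}. There exist a Lipschitz partition of a ball $\Omega\subset\R^m$ into $d$ subdomains, and $f\in H^{-1}(\Omega)$ with $c_f>0$, such that the set $\cK:=\{u(y):y\in[\frac12,\frac32]^d\}$ satisfies
\[
2\,d_n(\cN)\geq d_n(\cK)\geq\exp\big(-Cn^{1/p}\ln^2n\big)
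\]
for infinitely many $n$. In particular, Theorem \ref{upper} fails for every exponent larger than $1/p$.
\end{theorem}

\begin{proof}
The first inequality follows from homogeneity. We start from $\psi=0$ and $F=-x/m$, that is $f=1$, and apply Proposition \ref{step} repeatedly, with large integers $k_1,k_2,\dots$ such that $k_{i+1}\geq2k_i$.

Each $U_\alpha$ depends continuously on $F\in L^2$, and on the $\chi_j$ for the convergence in measure. All modifications after stage $i$ take place within distance $3/k_{i+1}$ of $\{0,t^*\}$, and change $F$ by at most $2/k_{i+1}$. So we can choose $k_{i+1}$ so large that they reduce the determinant of stage $i$ by at most a factor $2$. In the limit, we obtain an admissible $\psi$ and a field $F$ with $\|F\|_{L^2}\leq C$, for which \eqref{bigdet} holds for every $k=k_i$. Each $\Omega_j$ still contains a ball on which $f=1$, so that $c_f>0$.

Fix such a $k$, and let $n:=\lfloor N/2\rfloor$. Suppose that a space $V_n$ of dimension at most $n$ approximates $\cK$ within $\delta\leq1$. Let $Q$ be the orthogonal projector onto the complement of $\nabla V_n$. The function $z\mapsto\<Q\nabla u(y),G_\beta\>$ is holomorphic near $\D(0,1/2)$. It is bounded by $e^{Ck}$ on this polydisc, and by $e^{Ck}\delta$ at its real points. By Lemma \ref{propag}(i), it is bounded by $e^{Ck}\delta^c$ on $\D(0,1/4)$, and Cauchy's estimates give
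\[
|\<QU_\alpha,G_\beta\>|\leq e^{Ck}\delta^c,\qquad\alpha,\beta\in\Lambda.
\]
In the same way, $|\<U_\alpha,G_\beta\>|\leq e^{Ck}$. The two matrices differ by a matrix of rank at most $n$. So the matrix in \eqref{bigdet} has all its singular values below $Ne^{Ck}$, and $N-n$ of them below $Ne^{Ck}\delta^c$. This gives
\[
e^{-CNk\ln^2k}\leq(Ne^{Ck})^N\delta^{cN/2},
\]
hence $\delta\geq e^{-Ck\ln^2k}$. Since $N=k^p$, the theorem follows.
\end{proof}

\section{Forward modeling and inverse problems}

Assume that the partition is Lipschitz and that $c_f>0$. For forward modeling, \eqref{relative} directly controls the Galerkin method in $V_n$. The exponent $1/p$ also passes to two standard procedures.

First, in a Hilbert space, a bound $d_n\leq C\exp(-cn^\gamma)$ for a compact set implies the same bound, with other constants, for the greedy reduced basis spaces of that set \cite{DPW}. The spaces selected greedily from the closure of $\cN$ therefore satisfy \eqref{rel} with $\eps_n=C\exp(-cn^{1/p})$.

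Second, suppose that we observe the projection of an unknown state $u=u(y)$ onto a finite dimensional space $W\subset V$. The Parametrized Background Data Weak estimator $u^*$ of \cite{MPPY} satisfies
\[
\|u-u^*\|_{H^1_0}\leq\mu_n\|u-P_{V_n}u\|_{H^1_0},\qquad\mu_n:=\sup_{v\in V_n}\frac{\|v\|_{H^1_0}}{\|P_Wv\|_{H^1_0}},
\]
whenever $\mu_n$ is finite, see \cite{BCDDPW}. With the spaces of Theorem \ref{upper}, we obtain
\[
\|u-u^*\|_{H^1_0}\leq C\frac{C_f}{c_f}\,\mu_n\exp(-cn^{1/p})\,\|u\|_{H^1_0},\qquad y\in Y.
\]

\begin{remark}
The following points are not settled here. Theorems \ref{upper} and \ref{lower} determine the exponent, but differ by a factor $\ln^2n$ inside the exponential. The lower bound is a worst case, attained along a subsequence by rough interfaces and a rough source term, and particular geometries can converge faster \cite{BC}. The constants $c$ and $C$ in Theorem \ref{upper} still depend on the partition, hence on $d$. Finally, the source term in Theorem \ref{dichotomy}(ii) is only known to lie in $H^{-1}(\Omega)$. That result is thus compatible with the fast convergence observed in \cite{CDDS} on a non-Lipschitz partition with $f=1$, and we do not determine the rate for such data.
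\end{remark}

\end{document}
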